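\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newtheorem{Alphathm}{Theorem}
\renewcommand{\theAlphathm}{\Alph{Alphathm}}

\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exl}[dfn]{Example}

\def\co{\colon\thinspace}
\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\epsilon{\varepsilon}

\title{Flexible tight polyhedral immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connelly proved that every triangulation of a convex polyhedral surface is rigid, and Kalai conjectured that the same holds for tight surfaces, the analogs of convex surfaces in higher genus. Banchoff's isometric pairs of tight tori show that there is no uniqueness theorem, but they do not provide a continuous deformation.

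We construct a tight polyhedral immersion of a closed orientable surface in $\R^3$ that flexes continuously and stays tight while doing so. Thus the rigidity statement is false for immersed surfaces. For embedded surfaces it remains open. The example is assembled from rotated copies of one flexible joint, connected by rigid pieces that move by translations.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Tight polyhedral surfaces}
Let $\Sigma$ be a closed triangulated surface. A \emph{polyhedral surface} is a map $f \co \Sigma \to \R^3$ that is affine and injective on every triangle. It is an \emph{immersion} if it is locally injective, and an \emph{embedding} if it is injective.

The surface is \emph{tight} if the preimage of every open half-space is connected. This is also known as the two-piece property. A tightly immersed sphere is the boundary of a convex polytope. In higher genus there is much more freedom, see the survey \cite{BK97}.

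A \emph{flex} of $f$ is a continuous family $f_t$ of polyhedral surfaces, with $f_0 = f$, in which all edge lengths are constant. The surface is \emph{rigid} if every flex consists of maps congruent to $f$, and \emph{flexible} otherwise. The parameter $t$ will always range over a small interval around $0$.

\subsection{Rigidity theorems for tight surfaces}
By Cauchy's theorem, a convex polytope is determined by its faces and the way they are glued. Connelly \cite{Con80} proved that a convex polyhedral surface is rigid however it is triangulated. In other words, tight spheres are rigid. Without tightness this fails: Connelly found first an immersed \cite{Con76} and then an embedded \cite{Con77} flexible sphere.

For real analytic surfaces, convexity can be replaced by tightness. Alexandrov \cite{Ale38} showed that isometric analytic tight surfaces are congruent. The corresponding statement is false for polyhedral surfaces, as Banchoff \cite{Ban70} showed, and for smooth surfaces, by a recent result of Ghomi, Qiu, Raffaelli and Zhang \cite{GQRZ26}.

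The existence of isometric pairs does not decide whether a tight polyhedral surface can flex. Kalai \cite{Kal87} conjectured that tightly embedded triangulated surfaces are rigid; see \cite[Section 1.6]{BK97} for this circle of questions. Some non-degeneracy is certainly needed. The translation surface of two generic parallelograms is a tight flexible torus, but it is not an immersion, because its faces cross at four of its vertices. Immersions are the customary setting of the theory of tight surfaces, and to our knowledge no flexible tight polyhedral immersion was known.

\subsection{Results}

\begin{Alphathm}
\label{thm:A}
There exist a closed connected orientable triangulated surface $\Sigma$ and a flex $f_t \co \Sigma \to \R^3$ such that the maps $f_t$ are pairwise non-congruent tight immersions. The convex hull of $f_t(\Sigma)$ is a cube independent of $t$, and the points of the surface on the boundary of this cube do not move.
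\end{Alphathm}

A surface with boundary is called \emph{saddle} if no linear function has a strict local maximum at an interior point.

\begin{Alphathm}
\label{thm:B}
There exists a compact immersed saddle polyhedral surface that flexes through saddle immersions while its boundary stays pointwise fixed.
\end{Alphathm}

Our surfaces have self-intersections, and we do not know how to remove them. So Theorem \ref{thm:A} disproves the immersed form of Kalai's conjecture, and does not settle the embedded one. It does show that a proof in the embedded case would have to use global injectivity: tightness together with embeddedness near every point is not enough.

The difficulty is that no point of a tight surface may be a local extremum, unless it lies on the boundary of the convex hull. On a rigid surface, an unwanted extremum can be removed by pulling it outwards with a thin tube. On a flexible surface, a tube can only be attached between two places that move together, and the outermost points of a moving piece cannot be treated in this way.

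In Section \ref{sec:Joint} we construct a flexible \emph{joint}, all of whose local extrema lie on sixteen rigid pieces that move by translations. In a certain direction, the highest points of fifteen of these pieces are not local maxima of the joint. In Section \ref{sec:Labels} we find a finite set of translational motions that can be connected to the state of rest by joints pointing in any one of many directions. In Section \ref{sec:Assembly} these joints are placed around a sphere. They take care of the outermost points of every moving piece, and tubes take care of the remaining points.

The joint is made from a flexible translation surface of the kind discovered by Sauer and Graf \cite{SG31}; see \cite{IRT23} for a modern account and \cite{Naw26} for flexible translational tori. We also cancel a deformation against the opposite deformation of a second copy, a device used for infinitesimal deformations of cone-manifolds in \cite{Izm11}.

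\section{A flexible joint}
\label{sec:Joint}
\subsection{Links and saddle points}
The \emph{link} of a point $x \in \Sigma$ is the closed polygonal curve in $\Sph^2$ formed by the directions in which the surface leaves $f(x)$ near $x$. A polyhedral surface is an immersion if and only if all links are simple curves. This property persists under small displacements of the vertices.

\begin{dfn}
A point is a \emph{saddle point} if its link is not contained in an open hemisphere. It is a \emph{strict saddle point} if its link is not contained in a closed hemisphere.
\end{dfn}

Thus $x$ is a saddle point if and only if no linear function has a strict local maximum at $x$. A point interior to a straight segment on the surface is a saddle point. These notions do not depend on the triangulation, so we use polygonal faces and subdivide them freely.

The following criterion is standard, compare \cite{BK97}.

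\begin{lem}
\label{lem:Tight}
Assume that a subcomplex of $\Sigma$ is mapped homeomorphically onto the $1$--skeleton of a cube, and that all points of $\Sigma$ except the eight corners of this subcomplex are saddle points. Then $\Sigma$ is connected, $f$ is tight, and the cube is the convex hull of $f(\Sigma)$.
\end{lem}
\begin{proof}
Let $\ell$ be a linear function that is non-constant on every edge. Every vertex other than the highest corner of the cube has a higher neighbor. Hence every point of $\Sigma$ is joined to this corner by a path along which $\ell \circ f$ does not decrease. So the maximum of $\ell \circ f$ is attained at a corner, and all sets $\{\ell \circ f > c\}$ are connected.

Now let $\ell$ be arbitrary, and take two points at which $\ell \circ f > c + 2\kappa$, where $\kappa > 0$. Choose $\ell'$ as above with $|\ell - \ell'| < \kappa$ on $f(\Sigma)$. The connected set $\{\ell' \circ f > c + \kappa\}$ contains both points and is contained in $\{\ell \circ f > c\}$.
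\end{proof}

\subsection{A translational torus}
\begin{exl}
\label{exl:Torus}
Put
\begin{align*}
a &= (2,2,0), & u_1 &= (3,2,0), & u_2 &= (1,2,0),\\
b &= (2,0,2), & u_3 &= (1,0,2), & u_4 &= (3,0,2).
\end{align*}
Let $P = p_0 \ldots p_7$ and $Q = q_0 \ldots q_7$ be the closed polygons with $p_0 = q_0 = 0$ and with consecutive side vectors
\begin{align*}
P &\co\ a,\ u_2,\ a,\ u_1,\ a,\ -u_2,\ -3a,\ -u_1,\\
Q &\co\ b,\ u_4,\ b,\ u_3,\ b,\ -u_4,\ -3b,\ -u_3.
\end{align*}
Map the torus $T = P \times Q$ to $\R^3$ by $(p,q) \mapsto p+q$. Its faces are $64$ parallelograms. The $16$ faces with sides parallel to $a$ and $b$ will be called \emph{plates}. They are pairwise disjoint in $T$ and contain all the vertices. The plate $p_4p_5 \times q_4q_5$ is the \emph{top plate}.
\end{exl}

\begin{lem}
\label{lem:Flex}
The torus $T$ has a flex, during which all parallelograms move rigidly, with the following properties.
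\begin{enumerate}
\item There are functions $\xi_1(t), \xi_2(t) \in b^\perp$ and $\xi_3(t), \xi_4(t) \in a^\perp$, and an indexing of the plates by the subsets $I \subset \{1,2,3,4\}$, such that the plate $I$ is translated by $\xi_I(t) = \sum_{i \in I} \xi_i(t)$. The top plate corresponds to $I = \emptyset$.
\item The distance between some two vertices is strictly monotone in $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiply the first coordinates of $a, u_1, u_2$ by $1+t$, and adjust their second coordinates so that the lengths are preserved. Divide the first coordinates of $b, u_3, u_4$ by $1+t$, and adjust their third coordinates likewise. The polygons $P$ and $Q$ stay closed. The scalar product of a side of $P$ with a side of $Q$ is the product of their first coordinates, so it is constant. Thus all parallelograms keep their shapes.

Compose this deformation with the motion that keeps the top plate fixed. Then $a$ and $b$ are constant, and $u_i$ becomes a vector $u_i(t)$. Put $\xi_i(t) = u_i - u_i(t)$. The sides $p_4p_5$, $p_2p_3$, $p_6p_7$, $p_0p_1$ are displaced relative to $p_5$ by $0$, $\xi_1$, $\xi_2$, $\xi_1 + \xi_2$, and similarly for $Q$. The orthogonality relations hold because $\langle u_i(t), b \rangle$ for $i = 1,2$ and $\langle u_i(t), a \rangle$ for $i = 3,4$ are constant.

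Before the composition, the velocities of $a$ and $u_1$ at $t = 0$ are $(2,-2,0)$ and $(3,-\frac92,0)$. Hence $|p_1 - p_7|^2 = |a - u_1|^2$ has derivative $2$. This proves (2), and also shows that $\xi_1 \not\equiv 0$.
\end{proof}

Let $v = (p_i, q_j)$ be a vertex of $T$. The four edges at $v$ have directions
$$
\alpha \in \{\pm a\}, \quad \epsilon \in \{\pm u_1, \pm u_2\}, \quad \beta \in \{\pm b\}, \quad \delta \in \{\pm u_3, \pm u_4\}.
$$
We use the same letters for the corresponding points of $\Sph^2$. The three faces at $v$ that are not plates contribute to the link the path $\sigma_v$ with vertices $\alpha, \delta, \epsilon, \beta$.

\begin{lem}
\label{lem:Simple}
The path $\sigma_v$ is simple.
\end{lem}
\begin{proof}
Any three of the four vectors are linearly independent, so consecutive arcs meet only at their common end. Suppose that
$$
r\alpha + s\delta = r'\epsilon + s'\beta, \qquad r, s, r', s' \ge 0.
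$$
The second coordinates show that $r = r'$, and that $r = 0$ unless $i \in \{0,5\}$. The third coordinates show that $s = s'$, and that $s = 0$ unless $j \in \{0,5\}$. For $i \in \{0,5\}$ we have $\epsilon - \alpha = (1,0,0)$, and for $j \in \{0,5\}$ we have $\delta - \beta = (-1,0,0)$. The first coordinates therefore give $r = -s$, and all coefficients vanish.
\end{proof}

\subsection{Replacing the plates by collars}
Fix $c \in \{a,b\}$, and measure height by the function $\langle c, \cdot \rangle$. This function is positive on all six vectors of Example \ref{exl:Torus}. So every plate has a unique highest vertex, which we call its \emph{peak}. At a peak, $\alpha$ and $\beta$ point downwards. Since $p_5$ and $q_5$ are the only local maxima on $P$ and $Q$, at least one of $\delta$, $\epsilon$ points upwards, unless the plate is the top one.

\begin{lem}
\label{lem:Arc}
For every vertex $v$ of $T$ there is a polygonal arc $\gamma_v$ from $\beta$ to $\alpha$ such that
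\begin{enumerate}
\item $\sigma_v \cup \gamma_v$ is a simple closed curve that lies in no closed hemisphere;
\item some three edges of $\gamma_v$ lie on great circles without a common point;
\item if $v$ is the peak of a plate other than the top one, then $\gamma_v$ lies in the open lower hemisphere.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be the open lower hemisphere in the situation of (3), and $W = \Sph^2$ otherwise. The open set $W \setminus \sigma_v$ is connected. For $W = \Sph^2$ this follows from Lemma \ref{lem:Simple}. In the other case, the vertices of $\sigma_v$ above the equator are $\delta$, or $\epsilon$, or both. Hence the part of $\sigma_v$ in the closure of $W$ consists of two disjoint simple arcs, each meeting the equator only at one of its ends. Such arcs do not separate $W$.

The convex cone spanned by $\alpha, \delta, \epsilon, \beta$ has non-empty interior, and in the situation of (3) it contains an upward vector. So there is a point $z \in W \setminus \sigma_v$ such that $-z$ is interior to this cone. Join $\beta$ to $\alpha$ by a simple polygonal arc that passes through $z$ and has its interior in $W \setminus \sigma_v$. This gives (1) and (3). Inserting a small zigzag gives (2).
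\end{proof}

Remove the interiors of the plates from $T$. To the boundary of every hole we attach a thin annulus, the \emph{collar}, as follows.

Near a vertex $v$, the collar is a small cone over $\gamma_v$. Let $vv'$ be a side of the hole. The appropriate end edges of $\gamma_v$ and $\gamma_{v'}$ determine half-planes $H_v$ and $H_{v'}$ bounded by the line $vv'$. By Lemma \ref{lem:Arc}(1), both are different from the half-plane $H$ of the face of $T$ that remains attached to $vv'$.

At the midpoint $m$ of $vv'$, the directions of $H$ form half of a great circle. Complete it to a simple closed curve by a polygonal arc that leaves the direction of $v$ inside $H_v$ and arrives at the direction of $v'$ inside $H_{v'}$. Near $m$, the collar is a small cone over this arc. Finally, connect the cones at $v$, $m$, $v'$ by narrow strips in $H_v$ and $H_{v'}$ running along the side.

The result is an orientable surface $T'$ with $16$ boundary components. If the collars are thin enough, then $T'$ is immersed, and every point of a non-top collar other than the peak lies strictly below the peak. All vertices of $T$ are strict saddle points of $T'$.

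\subsection{Doubling}
We close up $T'$ by doubling it. Since the map must stay locally injective, we insert a small loop between the two copies.

Trim the collars so that their free boundaries avoid the vertices and cross the edges transversally. A narrow strip along a free boundary is then a two-sided cyclic chain of flat quadrilaterals. Thickening it slightly gives a piecewise linear immersion
$$
\Phi \co \Sph^1 \times [0,3] \times [-1,1] \to \R^3,
$$
where $\Sph^1 \times [0,3] \times \{0\}$ parametrizes the strip and $\Sph^1 \times \{3\} \times \{0\}$ the free boundary. Take two copies of $T'$ and remove from both the part of the strip parametrized by $\Sph^1 \times (0,3]$. Join the two new boundary curves by the annulus $(x,\tau) \mapsto \Phi(x, \omega(\tau))$, where $\omega$ is the polygonal path
$$
(0,0),\ (1,0),\ (2,1),\ (2,-1),\ (1,0),\ (0,0).
$$
The path $\omega$ is locally injective, and it starts and ends along the removed strip.

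Doing this for all collars produces an immersion $g \co J_c \to \R^3$ of a closed orientable surface, which we call a \emph{joint}. We orient it; the two copies of $T'$ then have opposite orientations. In place of the plate $I$, the joint contains an annulus $A_I$ formed by two trimmed collars and the annulus between them. We call $A_\emptyset$ the \emph{top annulus}. Denote by $v_I \in \R^3$ the position of the peak of the plate $I$.

\begin{prp}
\label{prp:Joint}
There is $\mu \in (0,1)$ such that the following holds for $c = a$ and for $c = b$.
\begin{enumerate}
\item The joint has a flex $g_t$ that translates $A_I$ by $\xi_I(t)$ and changes some distance strictly monotonically.
\item For small $t$, every point that is not interior to one of the annuli $A_I$ is a saddle point of $g_t$.
\item If $I \ne \emptyset$ and $w$ is an interior point of $A_I$, then the vector $x = g(w) - v_I$ is non-zero and satisfies $\langle x, c \rangle \le -\mu |x| |c|$.
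\item Every $A_I$ contains three pairs of faces with a vertex at $v_I$, whose three planes meet only at $v_I$. The two faces of a pair have the same image and opposite orientations.
\end{enumerate}
\end{prp}
\begin{proof}
Move both copies of the faces of $T$ as in Lemma \ref{lem:Flex}, and move $A_I$ as the plate $I$. This gives (1). A point as in (2) is either interior to a segment on the surface or is a copy of a vertex of $T$. In the latter case it is a strict saddle point, and this is an open condition.

For $I \ne \emptyset$ and a sufficiently thin $\Phi$, all points of $A_I$ lie strictly below $v_I$, except for the two copies of the peak, which belong to $\partial A_I$. Choose $\mu$ so that the inequality in (3) holds at the finitely many vertices of $A_I$. It defines a convex cone, so it holds on all of $A_I$. Finally, (4) follows from Lemma \ref{lem:Arc}(2).
\end{proof}

\section{Matching the motions of the joints}
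\label{sec:Labels}
\subsection{Opposite deformations}
Let $\cM$ be the set of integer $3 \times 3$ matrices that are positive multiples of rotations. Let $\Gamma$ be the additive group of $\R^3$--valued functions of $t$ generated by
$$
M\xi_i, \qquad M \in \cM, \quad i = 1,2,3,4.
$$
We call its elements \emph{labels}. The group $\Gamma$ is non-zero. It is finitely generated, being a subgroup of the abelian group generated by the $36$ functions $E_{kl}\xi_i$, where $E_{kl}$ are the matrix units.

For $c \in \{a,b\}$, $M \in \cM$, and $X \in \Gamma$, the family
\begin{equation}
\label{eqn:Copy}
Mg_t + X(t) \co J_c \to \R^3
\end{equation}
is a flex of a similar copy of the joint. We say that this copy has \emph{type} $(c,M)$ and \emph{direction} $Mc/|Mc|$. Its annulus $A_I$ is translated by $X + M\xi_I$, and we call this the label of the annulus. The top annulus has label $X$.

The next lemma says that one can pass from any label to any other by descending through joints of nearly the same direction.

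\begin{lem}
\label{lem:Generate}
For every non-empty open set $U \subset \Sph^2$ there is a finite set $\cT$ of types with directions in $U$ such that every element of $\Gamma$ is a sum of elements $M\xi_i$, $(c,M) \in \cT$, with non-negative integer coefficients.
\end{lem}
\begin{proof}
Finitely many of the elements $M_0\xi_i$, $M_0 \in \cM$, generate $\Gamma$. So it suffices to represent $\pm M_0\xi_i$ for given $M_0$ and $i$. Put $c = b$ if $i \le 2$, and $c = a$ otherwise. Then $\xi_i(t) \perp c$.

The half-turn $\rho$ about $c$ belongs to $\cM$. It is $(x,y,z) \mapsto (y,x,-z)$ for $c = a$, and $(x,y,z) \mapsto (z,-y,x)$ for $c = b$. The types $(c,M)$ and $(c,M\rho)$ have the same direction, whereas
$$
M\rho\,\xi_i = -M\xi_i.
$$
Thus it is enough to write $M_0$ as an integer combination, with arbitrary signs, of matrices $M \in \cM$ with $Mc/|Mc| \in U$.

For a non-zero quaternion $q$, let $R(q)$ be the map $x \mapsto qx\bar q$ of $\R^3$. This is $|q|^2$ times a rotation, every rotation occurs, and the entries of $R(q)$ are quadratic forms in $q$ with integer coefficients. The quaternions $q$ for which the direction of $R(q)M_0c$ lies in $U$ form a non-empty open cone. If $r$ is a sufficiently large multiple of an integer point of this cone, then $1+r$, $1+2r$, and $1+3r$ lie in the cone. Third differences of a quadratic polynomial vanish, so
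\[
M_0 = 3R(1+r)M_0 - 3R(1+2r)M_0 + R(1+3r)M_0. \qedhere
\]
\end{proof}

\subsection{One set of labels for all directions}
A joint that is used to reach one label brings along the labels of its other annuli. These have to be reached as well, and in every direction. We show that the process can be closed up after finitely many steps.

\begin{dfn}
Let $\cP$ be a family of finite subsets of $\Gamma$, each containing $0$. A set is \emph{$\cP$--constructible} if it can be obtained from $\{0\}$ by finitely many steps of the form
$$
S \mapsto S \cup (X + \Pi), \qquad X \in S, \quad \Pi \in \cP.
$$
\end{dfn}

\begin{lem}
\label{lem:Common}
Let $\cP_1, \ldots, \cP_m$ be finite families as above. Assume that for every $j$ the union of the members of $\cP_j$ generates $\Gamma$ as a monoid. Then there is a set $S \ne \{0\}$ that is $\cP_j$--constructible for all $j$.
\end{lem}
\begin{proof}
Let $\Delta$ be the union of the sets $\pm\Pi$ over all members $\Pi$ of all families. Call two labels adjacent if their difference lies in $\Delta$. Every constructible set contains $0$ and is connected with respect to this adjacency.

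Since $\Delta$ is finite, the assumption provides a $\cP_j$--constructible set $S_j \supset \Delta$ for every $j$. Consider the Minkowski sum
$$
S = S_1 + \cdots + S_m.
$$
It contains $\Delta \ne \{0\}$. Fix $j$. The set $\sum_{i \ne j} S_i$ is connected, so we can list its elements as $Y_0 = 0, Y_1, Y_2, \ldots$, with each $Y_k$, $k > 0$, adjacent to some $Y_l$, $l < k$. Then
$$
Y_k \in Y_l + \Delta \subset Y_l + S_j.
$$
Once $Y_k$ has been constructed, the steps that produce $S_j$, translated by $Y_k$, add the set $Y_k + S_j$ and nothing else. So the sets $Y_k + S_j$ can be added one after another, and their union is $S$.
\end{proof}

\section{Construction of the tight surface}
\label{sec:Assembly}
\subsection{Placing the joints}
Let $\mu$ be as in Proposition \ref{prp:Joint}, and let $D$ be the closed ball about the origin of radius $r$, where
$$
\sqrt{1 - \mu^2/4} < r < 1.
$$
Choose unit vectors $n_1, \ldots, n_m$ whose convex hull contains $D$ in its interior. Let $\cT_j$ be the set of types given by Lemma \ref{lem:Generate} for the $\frac{\mu}{4}$--neighborhood of $n_j$. Apply Lemma \ref{lem:Common} to the families
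$$
\cP_j = \bigl\{\, \{M\xi_I \mid I \subset \{1,2,3,4\}\} \ \big|\ (c,M) \in \cT_j \,\bigr\}.
$$
Every step in the construction of $S$ specifies a joint \eqref{eqn:Copy}. So for every $j$ we obtain a non-empty finite sequence of joints $J_{j1}, J_{j2}, \ldots$, with directions within $\frac{\mu}{4}$ of $n_j$, such that
\begin{itemize}
\item[(i)] the labels of their annuli form exactly the set $S$;
\item[(ii)] if the top annulus of $J_{jk}$ has a non-zero label, then this is also the label of an annulus of $J_{jl}$ for some $l < k$.
\end{itemize}
By (ii), the first occurrence of a non-zero label in a sequence is on a non-top annulus.

Take a small $\eta > 0$. Scale every joint, together with its flex, by the factor $\eta^2$, and translate $J_{jk}$ by $(1 - k\eta)n_j$. Now $J_{jk}$ lies within distance $O(\eta^2)$ of the point $(1 - k\eta)n_j$. In particular, all joints lie in the unit ball. An annulus with label $X$ is translated by $\eta^2X(t)$ during the flex.

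For $X \in S \setminus \{0\}$, let $K_X$ be the convex hull of the peaks of all non-top annuli with label $X$, taken at $t = 0$.

\begin{lem}
\label{lem:Hull}
If $\eta$ is small enough, then every interior point of an annulus with label $X \ne 0$ is mapped to the interior of $K_X$.
\end{lem}
\begin{proof}
By (i) and (ii), the set $K_X$ contains a point within $O(\eta)$ of every $n_j$. Hence $K_X \supset D$.

Consider a non-top annulus of $J_{jk}$ with label $X$ and peak $v$, and let $v + x$ be the image of one of its interior points. We have $|v| \le 1$, and $v$ is within $\frac{\mu}{2}$ of the direction of the joint. By Proposition \ref{prp:Joint}(3), the unit vector $y = x/|x|$ satisfies $\langle y, v \rangle \le -\frac{\mu}{2}$. The ray from $v$ in the direction $y$ therefore contains the point $v' = v - \langle y, v \rangle y$, and
$$
|v'|^2 = |v|^2 - \langle y, v \rangle^2 < r^2, \qquad |v' - v| \ge \frac{\mu}{2} > |x|.
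$$
Thus $v + x$ lies strictly between the point $v \in K_X$ and the interior point $v'$ of $K_X$.

Now let the top annulus of $J_{jk}$ have label $X$. Then $K_X$ contains a peak $v = (1 - l\eta)n_j + O(\eta^2)$ with $l < k$. Put $\theta = \frac{1 - k\eta}{1 - l\eta}$, so that $1 - \theta \ge \eta$. The ball $\theta v + (1-\theta)D$ is contained in $K_X$. Its radius is at least $r\eta$, and its center is within $O(\eta^2)$ of $(1 - k\eta)n_j$. So it contains the whole joint $J_{jk}$ in its interior.
\end{proof}

Fix such an $\eta$. Let the \emph{frame} be the boundary of the solid
$$
[-9,9]^3 \setminus \{(x,y,z) \mid 4 < |x| < 5,\ |y| < 8\},
$$
a cube with two slots. All points of the frame except the eight corners of the cube are saddle points. Let $f \co \Sigma_0 \to \R^3$ be the disjoint union of the oriented frame and all the joints. This is an immersion of a closed oriented disconnected surface. It has a flex during which the frame stays fixed.

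For $X \in S$, define the \emph{body} $B_X \subset \Sigma_0$ as the union of all annuli with label $X$, together with the frame if $X = 0$. Every body moves by a translation. Every point that is not a saddle point is interior to a body.

\begin{dfn}
Let $w$ be an interior point of a body $B$. A direction $u \in \Sph^2$ is \emph{anchored} at $w$ if the open ray from $f(w)$ in the direction $u$ crosses two faces of $B$ transversally, at interior points, and with opposite signs.
\end{dfn}

Anchored directions form an open set. One crossing would suffice for attaching a tube; the second serves to keep the surface orientable.

\begin{lem}
\label{lem:Anchor}
Let $w$ be an interior point of one of the annuli. Then the directions anchored at $w$ do not lie in a closed hemisphere.
\end{lem}
\begin{proof}
If the label of the annulus is $0$, take the eight directions $(\pm1,\pm1,\pm1)$. Since $|f(w)| \le 1$, each of these rays crosses two opposite walls of a slot.

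Let the label be $X \ne 0$. By Lemma \ref{lem:Hull}, the directions from $f(w)$ to the vertices of $K_X$ do not lie in a closed hemisphere. Every such vertex $v$ is a peak. By Proposition \ref{prp:Joint}(4), there is a pair of coinciding, oppositely oriented faces of $B_X$ at $v$ whose plane misses $f(w)$. The rays through the interior points of these faces near $v$ give anchored directions arbitrarily close to the direction of $v - f(w)$.
\end{proof}

\begin{rem}
The two copies of $T'$ in a joint have the same image, which is allowed for an immersion. If desired, one copy can be translated slightly at this stage, keeping the map affine on every triangle. The flex survives, and so do the open conditions used below: local injectivity, the strict saddle property at the vertices of $T$, and Lemma \ref{lem:Anchor} at the vertices interior to the annuli.
\end{rem}

\subsection{Attaching tubes}
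\begin{lem}
\label{lem:Tube}
Let $u$ be anchored at an interior point $w$ of a body $B$. Then one can remove two small open triangles from $B$ and connect their boundaries by a tube so that
\begin{enumerate}
\item the new surface is immersed, and the orientation extends to it;
\item the convex cone spanned by the new link of $w$ contains the old one, as well as a direction arbitrarily close to $u$;
\item all points of the closed tube other than $w$ are saddle points.
\end{enumerate}
One triangle lies arbitrarily close to $w$, and the other arbitrarily close to one of the two crossing points.
\end{lem}
\begin{proof}
Let $L$ be the link of $w$. Perturb $u$ so that it lies on none of the great circles that contain an edge of $L$. Follow a shortest geodesic from $u$ to a generic point of $L$ until it first meets $L$. This happens transversally, at an interior point $z$ of an edge. If $z_1, z_2$ are points of this edge close to $z$ and on different sides of it, then the spherical triangle $z_1uz_2$ meets $L$ only in its side $z_1z_2$.

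In the face corresponding to this edge, take a small triangle $ww_1w_2$ whose sides $ww_i$ have directions $z_i$. Project it along $u$ to one of the two faces crossed by the ray. Remove the interiors of both triangles, and insert the lateral surface of the prism between them. The two crossings have opposite signs, so for one of the two choices the orientation extends over the tube.

In the link of $w$, the arc $z_1z_2$ is replaced by the path $z_1uz_2$. The new link is simple and satisfies (2). At each of the other five corners of the tube, the link consists of an arc of a great circle of length greater than $\pi$, whose ends are joined to a point off this circle. Such a curve is simple and contains a pair of antipodal points. Since $u$ is transversal to both triangles, the surface is locally injective along the new edges as well. This proves (1) and (3).
\end{proof}

\subsection{Proofs of the theorems}
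\begin{proof}[Proof of Theorem \ref{thm:A}]
Apart from the corners of the cube, $\Sigma_0$ has finitely many points $w$ that are not saddle points. By Proposition \ref{prp:Joint}(2), all of them are interior to the annuli. For each $w$, Lemma \ref{lem:Anchor} provides a finite set of anchored directions that lies in no closed hemisphere. After a perturbation, the chosen crossing points of all these rays are distinct points of $\Sigma_0$.

Apply Lemma \ref{lem:Tube} to these directions one after another. Choose the triangles so small that they avoid the other points $w$, the crossing points still to be used, and the boundaries of the bodies. Choose the perturbations so small that the directions at each $w$ still lie in no closed hemisphere. Count every tube as a part of the body to which it is attached.

Let $f \co \Sigma \to \R^3$ be the resulting closed oriented immersed surface, with its faces triangulated. All of its points except the corners of the cube are saddle points.

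Both ends of every tube lie on the same body $B_X$. So we can translate the tube by $\eta^2X(t)$, and the flex of $\Sigma_0$ gives a flex $f_t$ of $f$. For small $t$, the maps $f_t$ are immersions. They are pairwise non-congruent, because the distance between two vertices of a joint is strictly monotone.

The links of the interior points of the bodies do not depend on $t$. All other points remain saddle points by Proposition \ref{prp:Joint}(2). By Lemma \ref{lem:Tight}, the surface $\Sigma$ is connected and every $f_t$ is tight, with the cube as its convex hull. Only points of the frame lie on the boundary of the cube, and these are fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Remove from $\Sigma$ small open polygonal neighborhoods of the eight corners of the cube. The boundary of the remaining surface lies in the frame, so it is fixed. All interior points are saddle points of every $f_t$.
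\end{proof}

\begin{thebibliography}{GQRZ26}

\bibitem[Ale38]{Ale38}
A.~D. Alexandrov, \emph{On a class of closed surfaces}, Mat. Sbornik \textbf{4} (1938), 69--77.

\bibitem[Ban70]{Ban70}
T.~F. Banchoff, \emph{Non-rigidity theorems for tight polyhedra}, Arch. Math. \textbf{21} (1970), 416--423.

\bibitem[BK97]{BK97}
T.~F. Banchoff and W.~K\"uhnel, \emph{Tight submanifolds, smooth and polyhedral}, in: Tight and Taut Submanifolds, MSRI Publications \textbf{32}, Cambridge University Press, 1997, 51--118.

\bibitem[Con76]{Con76}
R.~Connelly, \emph{An immersed polyhedral surface which flexes}, Indiana Univ. Math. J. \textbf{25} (1976), 965--972.

\bibitem[Con77]{Con77}
R.~Connelly, \emph{A counterexample to the rigidity conjecture for polyhedra}, Publ. Math. IH\'ES \textbf{47} (1977), 333--338.

\bibitem[Con80]{Con80}
R.~Connelly, \emph{The rigidity of certain cabled frameworks and the second-order rigidity of arbitrarily triangulated convex surfaces}, Adv. Math. \textbf{37} (1980), 272--299.

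\bibitem[GQRZ26]{GQRZ26}
M.~Ghomi, H.~Qiu, M.~Raffaelli, and Y.~Zhang, \emph{Nonrigidity of smooth tight surfaces}, arXiv:2611.17269.

\bibitem[Izm11]{Izm11}
I.~Izmestiev, \emph{Examples of infinitesimally flexible 3--dimensional hyperbolic cone-manifolds}, J. Math. Soc. Japan \textbf{63} (2011), 581--598.

\bibitem[IRT23]{IRT23}
I.~Izmestiev, A.~Rasoulzadeh, and J.~Tervooren, \emph{Isometric deformations of discrete and smooth T-surfaces}, arXiv:2302.08925.

\bibitem[Kal87]{Kal87}
G.~Kalai, \emph{Rigidity and the lower bound theorem 1}, Invent. Math. \textbf{88} (1987), 125--151.

\bibitem[Naw26]{Naw26}
G.~Nawratil, \emph{Flexible discrete translational surfaces}, arXiv:2609.39517.

\bibitem[SG31]{SG31}
R.~Sauer and H.~Graf, \emph{\"Uber Fl\"achenverbiegung in Analogie zur Verknickung offener Facettenflache}, Math. Ann. \textbf{105} (1931), 499--535.

\end{thebibliography}

\end{document}
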